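\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CN}{\mathcal{C}_{\mathcal{N}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Symmetry of ground states with mixed couplings]{The sharp symmetry breaking threshold for ground states of nonlinear Schr\"odinger systems with mixed couplings}
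\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetry of ground states of the system
\[
-\Delta u_j+\lambda_ju_j=\sum_{i=1}^k\beta_{i,j}u_i^2u_j,\quad u_j>0\quad\text{in }\R^N,\qquad j=1,\dots,k,
\]
where $N\le3$ and the couplings have arbitrary signs. For equal frequencies and a positive definite matrix $\Theta=(\beta_{i,j})$ we determine the exact region of radial symmetry. A radial ground state exists {\bf if and only if} the vector $m=\Theta^{-1}(1,\dots,1)^T$ is positive and the graph Laplacian with the signed weights $\beta_{i,j}m_im_j$ is positive semidefinite. No coupling is assumed to be small or large. Inside this region we find all ground states. Outside it no ground state has even a center of symmetry, and we prove that such ground states do exist. For arbitrary frequencies we show that the symmetry group of a ground state is always the pointwise stabilizer of an affine subspace. We also show that every finite configuration of points, together with its barycenter, is approximately the shape of the ground states of some system. In particular, for $k\ge N+2$ there is an open set of parameters for which ground states exist and have no symmetry at all. The main tool is a rigidity theorem for radial solutions of homogeneous gradient systems which needs no cooperativity.

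\vspace{3mm}\noindent{\bf Keywords:} nonlinear Schr\"odinger system; ground state; mixed coupling; symmetry breaking; Morse index.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35B06; 35B09; 35J47; 35J50.
\end{abstract}

\maketitle

\section{Introduction}

We study the $k$-coupled cubic Schr\"odinger system
\begin{equation}\label{sys}
\left\{\begin{aligned}&-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{i,j}u_i^2u_j\quad\text{in }\R^N,\\
&u_j>0,\quad u_j\in H^1(\R^N),\quad j=1,\dots,k,\end{aligned}\right.
\end{equation}
with $N=1,2,3$, $k\ge3$, $\lambda_j,\mu_j>0$ and $\beta_{i,j}=\beta_{j,i}\in\R$. We put $\beta_{j,j}=\mu_j$, $\Theta=(\beta_{i,j})$ and $\lambda=(\lambda_1,\dots,\lambda_k)$. Solutions of \eqref{sys} are standing waves in models of optical beams and of Bose--Einstein condensates with several species. Two species attract each other if $\beta_{i,j}>0$ and repel each other if $\beta_{i,j}<0$. The couplings are {\bf mixed} if both signs occur.

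\medskip

In the purely attractive case every solution is radial, by moving planes \cite{BS}. For equal frequencies one then asks whether it is {\bf synchronized}, that is, whether its components are proportional. For $k=2$ this was conjectured by Sirakov \cite{Si} and proved by Wei and Yao \cite{WY} and by Chen, Liu, Wei and Yang \cite{CLWY}. Byeon, Heo and Wang \cite{BHW} proved it for any $k$ when $\Theta$ has nonnegative entries and exactly one positive eigenvalue. In the purely repulsive case there is no ground state \cite{LW}.

\medskip

With mixed couplings, moving planes and Schwarz symmetrization are both unavailable. Most results concern bounded domains or minimize among radial functions only; see \cite{BSW,SW,ST} and their references. To describe what is known in the whole space we recall the variational setting of \cite{LW,WW}. Let $\|\phi\|_{\lambda_j}^2=\int_{\R^N}(|\nabla\phi|^2+\lambda_j\phi^2)$ and, for $u\in H^1(\R^N;\R^k)$,
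\[
\cE(u)=\frac12\sum_{j}\|u_j\|_{\lambda_j}^2-\frac14\sum_{i,j}\beta_{i,j}\|u_iu_j\|_2^2,\qquad
\cG_j(u)=\|u_j\|_{\lambda_j}^2-\sum_i\beta_{i,j}\|u_iu_j\|_2^2 .
\]
The Nehari set and its least energy are
\[
\cN=\{u\mid u_j\ne0\text{ and }\cG_j(u)=0\text{ for all }j\},\qquad \CN=\inf_{\cN}\cE .
\]
A {\bf ground state} is a solution $u$ of \eqref{sys} with $\cE(u)=\CN$.

\medskip

Lin and Wei \cite{LW} discovered that three components with small mixed couplings can form a nonradial solution whose energy is below that of the radial one. Wei and Wu \cite{WW} then studied the existence of ground states by decomposing $\Theta$ into attractive blocks. They obtained existence and nonexistence results when the attractive couplings are small or large, and noted that ground states should be nonradial in some regimes. This leaves a basic question: {\it for which couplings is a ground state radial, and what can it look like when it is not?}

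The general symmetry theorems do not answer it. Minimizers under one constraint, and least energy solutions among all nonzero solutions, are radial \cite{Lo,BJM}. For equal frequencies the latter are synchronized \cite{Cor}, but some of their components may vanish. The set $\cN$ is defined by $k$ constraints. The theorem of Mari\c{s} \cite{Ma} for translation invariant problems with $k$ constraints gives symmetry about an affine subspace of dimension $k-1$, and says nothing when $k>N$.

\medskip

Our results can be summarized as follows.
\begin{enumerate}
\item[$(1)$] For equal frequencies and every positive definite $\Theta$, a radial ground state exists if and only if one explicit matrix inequality holds. In that case all ground states are explicit (Theorem~\ref{main}).
\item[$(2)$] For all frequencies, a ground state has full rotational symmetry about a point, a line or a plane, or has no symmetry (Theorem~\ref{groups}).
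\item[$(3)$] Nonradial ground states exist beyond the threshold (Theorems~\ref{three} and \ref{near}). They can have any prescribed shape, and they can be completely asymmetric (Theorem~\ref{shape}).
\end{enumerate}

\section{Statements of Main Results when $k=3$}

We write $\one=(1,\dots,1)$, and $w$ for the positive radial solution of $-\Delta w+w=w^3$ in $H^1(\R^N)$. Equal frequencies can be scaled to $\lambda=\one$. If $\det\Theta\ne0$ we set
\[
m=\Theta^{-1}\one,\qquad\text{and}\qquad u^*=(\sqrt{m_1}\,w,\dots,\sqrt{m_k}\,w)\quad\text{if all }m_j>0 .
\]
For $\lambda=\one$, $u^*$ is the synchronized solution of \eqref{sys}. We call $u$ {\bf radial} if it depends only on $|x-x_0|$, and {\bf even} if $u(2x_0-x)=u(x)$, for some $x_0\in\R^N$.

For $k=3$ the interesting sign pattern is the total-mixed case of \cite{WW}, in which $u_1$ attracts two components that repel each other. We assume
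\begin{equation}\label{H3}
\lambda=\one,\qquad 0<\beta_{1,j}<\min\{\mu_1,\mu_j\}\quad(j=2,3),\qquad \beta_{2,3}=-b<0,
\end{equation}
and define
\[
h(b)=\frac{\beta_{1,2}\beta_{1,3}+\mu_1b}{\mu_3\beta_{1,2}+\beta_{1,3}b}+\frac{\beta_{1,2}\beta_{1,3}+\mu_1b}{\mu_2\beta_{1,3}+\beta_{1,2}b},\qquad
s_j=\frac{\mu_1+\mu_j-2\beta_{1,j}}{\mu_1\mu_j-\beta_{1,j}^2}.
\]
The function $h$ increases strictly from $h(0)=\beta_{1,2}/\mu_2+\beta_{1,3}/\mu_3$ to a limit larger than $2$.

\begin{theorem}\label{three}
Let $k=3$, assume \eqref{H3}, and let $\det\Theta\neq0$.
\begin{enumerate}
\item[$(1)$] If $h(b)\le1$, then $u^*$ is the unique ground state up to translations.
\item[$(2)$] If $h(b)>1$, then no ground state is even. In particular none is radial.
\item[$(3)$] Suppose that $h(0)<1$, and let $h(b_*)=1$. For $b>b_*$ close to $b_*$ ground states exist, and each of them is symmetric about exactly one line.
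\item[$(4)$] A ground state exists whenever all $m_j$ are positive and
\begin{equation}\label{bind}
m_1+m_2+m_3<\min\{s_2+\mu_3^{-1},\ s_3+\mu_2^{-1}\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[$(a)$] Let $\mu_j=1$ and $\beta_{1,2}=\beta_{1,3}=\beta\in(0,\frac12)$. Then the ground state is unique and radial for
\[
b\le b_*=\frac{\beta(1-2\beta)}{2-\beta}.
\]
On the nonempty interval $b_*<b<\min\{\beta(1-\beta-\beta^2),1-2\beta\}$ ground states exist, and none of them is even.
\item[$(b)$] For equal frequencies, \cite[Theorem 2.1 and Remark 2.1]{WW} give existence when the repulsion is much weaker than the attraction. They give nonexistence when all couplings are small and the repulsion is much stronger. The transition at $b_*$ lies between these two regimes.
\end{enumerate}
\end{remark}

\section{Statements of Main Results in the General Case}

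Let $\det\Theta\ne0$, $M=\diag(m_1,\dots,m_k)$ and $L=M-M\Theta M$. Since $\Theta m=\one$,
\[
\langle La,a\rangle=\sum_{i<j}\beta_{i,j}m_im_j(a_i-a_j)^2,\qquad a\in\R^k .
\]
Thus $L$ is a graph Laplacian with signed weights, like the stress matrix of a tensegrity framework \cite{Co}, and $L\one=0$. The decisive condition is
\begin{equation}\tag{R}\label{R}
m_j>0\ \text{ for all }j,\qquad\text{and}\qquad L\ \text{ is positive semidefinite}.
\end{equation}
For $I\subset\{1,\dots,k\}$ let $\one_I\in\R^k$ be its indicator vector. We call $L$ {\bf irreducible} if $L\one_I\ne0$ for every nonempty proper subset $I$.

\begin{theorem}\label{main}
Let $\lambda=\one$ and $\det\Theta\ne0$.
\begin{enumerate}
\item[$(1)$] If \eqref{sys} has an even ground state $u$, then \eqref{R} holds and $u$ is a translate of $u^*$. Its Morse index is the number of positive eigenvalues of $\Theta$.
\item[$(2)$] If $\Theta$ is positive definite and \eqref{R} holds, then $\CN=\frac14\|w\|_4^4\sum_jm_j$. The ground states are exactly the functions $(\sqrt{m_j}\,w(\cdot-x_j))_{j}$ such that $L\one_I=0$ for every set $I=\{j\mid x_j=y\}$, $y\in\R^N$. Hence $u^*$ is a ground state, and it is the only one up to translations if $L$ is irreducible.
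\end{enumerate}
In particular, for positive definite $\Theta$, a radial ground state exists if and only if \eqref{R} holds.
\end{theorem}

To describe the other ground states, let $\Sigma(u)$ be the group of isometries $g$ of $\R^N$ with $u\circ g=u$.

\begin{theorem}\label{groups}
Let $\lambda_j>0$ be arbitrary and $\det\Theta\ne0$. For every ground state $u$ there is an affine subspace $\Pi(u)\subset\R^N$ such that $\Sigma(u)$ is the group of all isometries fixing $\Pi(u)$ pointwise. In particular, an even ground state is radial.
\end{theorem}

So $u$ is radial if $\dim\Pi(u)=0$, and has no symmetry if $\dim\Pi(u)=N$. In Theorem~\ref{three}~$(3)$ we mean that $\dim\Pi(u)=1$. The next theorem shows that ground states do not disappear when the threshold is crossed.

\begin{theorem}\label{near}
Let $\Theta_0$ be positive definite and satisfy \eqref{R}, and let its Laplacian $L_0$ be irreducible. Then for all $(\lambda,\Theta)$ near $(\one,\Theta_0)$ ground states exist, and each of them satisfies $\dim\Pi(u)\le\dim\ker L_0-1$.
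\end{theorem}

\begin{theorem}\label{shape}
Let $p_1,\dots,p_k\in\R^N$ be not all zero, with $p_k=0$ and $\sum_jp_j=0$, and let $0<\delta\le1$. There are $s\in(0,1)$ and an open set of parameters $(\lambda,\Theta)$, containing points with $\lambda=\one$, on which the following holds.
\begin{enumerate}
\item[$(1)$] $\Theta$ is positive definite, and $\beta_{j,k}>0>\beta_{i,j}$ for $i<j<k$.
\item[$(2)$] Ground states exist. After composition with an isometry, each of them satisfies $\|u_j^2-w^2(\cdot-sp_j)\|_2\le\delta s$ for all $j$.
\end{enumerate}
If the $p_j$ span $\R^N$, which is possible for every $k\ge N+2$, and $\delta$ is small, then $\Sigma(u)$ is trivial for all these ground states.
\end{theorem}

The hard part of Theorem~\ref{main} is $(1)$. When \eqref{R} fails, one has to exclude all radial solutions and not only $u^*$. This is done by the following theorem, in which no sign is imposed on the nonlinearity or on the solution.

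\begin{theorem}\label{rigid}
Let $N\ge1$, $p>1$ and $(N-2)p<N+2$. Let $F\in C^2(\R^k)$ satisfy $F(tv)=t^{p+1}F(v)$ for $t>0$. Let $u=u(|x|)\not\equiv0$ be a classical solution in $H^1(\R^N;\R^k)$, vanishing at infinity, of
\[
-\Delta u+u=\nabla F(u).
\]
Suppose that
\begin{equation}\label{stab}
\int_{\R^N}\big(|\nabla\xi|^2+|\xi|^2-\langle D^2F(u)\xi,\xi\rangle\big)\ge0
\end{equation}
for all $\xi\in H^1(\R^N;\R^k)$ of the form $\phi(|x|)x_1/|x|$. Then $u=w_p\,c$, where $c\in\R^k$, $\nabla F(c)=c$, and $w_p$ is the positive radial solution of $-\Delta w_p+w_p=w_p^p$ in $H^1(\R^N)$.
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item[$(a)$] By \eqref{dip} below, $L\ge0$ says that the energy of $u^*$ does not decrease to second order when its components are translated separately. So symmetry is lost exactly at linear instability, as in the theorem of Dolbeault, Esteban and Loss \cite{DEL} on the Caffarelli--Kohn--Nirenberg inequalities. For positive definite $\Theta$, \eqref{R} reads $\Theta^{-1}\ge\diag(\Theta^{-1}\one)>0$, which defines a convex cone in the variable $\Theta^{-1}$.
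\item[$(b)$] The Morse index formula was suggested in \cite[Remark 3.1]{WW}. For synchronized solutions with nonnegative couplings it is proved in \cite{BHW}, by the diagonalization that we also use.
\item[$(c)$] Positive definiteness cannot be dropped from Theorem~\ref{main}~$(2)$. Let $v=(4,-5,1)^T$ and $\Theta=\mathrm{Id}-\frac1{30}vv^T$. Then $\mu_j>0$, $m=\one$ and $L=\frac1{30}vv^T\ge0$. For large $|y|$ the set $\cN$ contains a function $(\sqrt{t_1}w,\sqrt{t_2}w,\sqrt{t_3}w(\cdot-y))$, with $t\to(\frac{15}{11},\frac6{11},\frac{30}{29})$ as $|y|\to\infty$. These three numbers add up to less than $3$, so $u^*$ is not a ground state.
\item[$(d)$] We do not obtain an exact threshold for unequal frequencies, and we do not decide existence for every $\Theta$ that violates \eqref{R}.
\item[$(e)$] Testing stability with derivatives of the solution goes back to Casten and Holland \cite{CH} and Matano \cite{Mat}. The function $K$ in \eqref{poh} is related to the Pohozaev functions of \cite{ShW,CLWY} and has the same weight. The new ingredients in Theorem~\ref{rigid} are the identity \eqref{id1} and the test function \eqref{test}. The proof of Theorem~\ref{groups} adapts the reflection method of \cite{Lo,Ma}.
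\end{enumerate}
\end{remark}

Section 4 contains the preliminaries and derives Theorem~\ref{three} from the theorems above. These are proved in Section 5, which uses only Subsection 4.1.

\medskip

\noindent{\bf Notations.} $C$ and $c$ denote positive constants, $\|\cdot\|_q$ is the norm of $L^q(\R^N)$, and $\|\cdot\|$ is the norm $\|\cdot\|_{\lambda_j}$ with $\lambda_j=1$. We write $u^2=(u_1^2,\dots,u_k^2)$, $f=w^2$ and $f_y=f(\cdot-y)$.

\section{Three-coupled system}

\subsection{Some preliminaries}
In this subsection $k$ and $\lambda$ are arbitrary. We use the following known facts; see \cite{Kw,CGNT}. The solution $w$ is unique and decays exponentially, $\|w\|^2=\|f\|_2^2$, and
\begin{equation}\label{sob}
\|\phi\|^2\ge\|f\|_2\|\phi\|_4^2\qquad\text{for all }\phi\in H^1(\R^N),
\end{equation}
with equality only for multiples of translates of $w$. The eigenvalues of
\begin{equation}\label{eig}
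-\Delta\phi+\phi=\alpha w^2\phi,\qquad\phi\in H^1(\R^N),
\end{equation}
are $\alpha=1$ with eigenspace $\R w$, $\alpha=3$ with eigenspace $\{\partial_ew\mid e\in\R^N\}$, and a sequence of numbers larger than $3$. By the Fourier transform, distinct translates of $f$ are linearly independent, and
\begin{equation}\label{transl}
c\min\{|y|,1\}\le\|f_y-f\|_2\le C|y| .
\end{equation}

For $W\in L^2(\R^N)$ put
\[
\Lambda_j(W)=\sup\Big\{\int_{\R^N}W\phi^2\ \Big|\ \|\phi\|_{\lambda_j}=1\Big\},
\]
and write $\Lambda$ when $\lambda_j=1$. This functional is monotone, sublinear and invariant under isometries. Since $N\le3$, the integral is weakly continuous in $\phi\in H^1$. So if $\Lambda_j(W)>0$, the supremum is attained by some $\phi\ge0$, and $-\Delta\phi+\lambda_j\phi=W\phi/\Lambda_j(W)$. H\"older's inequality and \eqref{sob} give Keller's inequality \cite{Ke,CFL}:
\begin{equation}\label{keller}
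\Lambda(W)\ge1\ \Longrightarrow\ \|W\|_2\ge\|f\|_2,\quad\text{with equality only if $W=f_y$ for some $y$.}
\end{equation}

\begin{lemma}\label{cpt}
Let $W_l$ be bounded in $L^2(\R^N)$ with $\Lambda_j(W_l)\ge1$. Along a subsequence there are points $y_l$ such that $W_l(\cdot+y_l)\rightharpoonup W$ with $\Lambda_j(W)\ge1$. If $\lambda_j=1$ and $\|W_l\|_2\to\|f\|_2$, we can arrange that $W_l(\cdot+y_l)\to f$ in $L^2$.
\end{lemma}

\begin{proof}
Let $\phi_l$ attain $\Lambda_j(W_l)$. Then $1\le\|W_l\|_2\|\phi_l\|_4^2$. By Lions' lemma \cite[Lemma I.1]{Li}, after translations we have $\phi_l\rightharpoonup\phi\ne0$ in $H^1$ and $W_l\rightharpoonup W$ in $L^2$. In the limit $-\Delta\phi+\lambda_j\phi=tW\phi$ with $t\in[0,1]$. Testing with $\phi$ gives $\Lambda_j(W)\ge1$. The last assertion follows from \eqref{keller}.
\end{proof}

For positive definite $\Theta$ we introduce a dual problem for the potentials:
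\begin{gather*}
\cA=\{V\in L^2(\R^N;\R^k)\mid\Lambda_j(V_j)\ge1\text{ for all }j\},\\
\cJ(V)=\int_{\R^N}\langle\Theta^{-1}V,V\rangle,\qquad\cD=\inf_{\cA}\cJ .
\end{gather*}
Directly from the definition of $\cN$,
\begin{equation}\label{dual}
u\in\cN\ \Longrightarrow\ \Theta u^2\in\cA\ \text{ and }\ \cJ(\Theta u^2)=4\cE(u).
\end{equation}
Hence $\cD\le4\CN$.

\begin{lemma}\label{kkt}
Let $V$ attain $\cD$. Then $V=\Theta u^2$, where $u$ solves the equations in \eqref{sys} and each $u_j$ is positive or identically zero. Moreover $\Lambda_j(V_j)=1$ if $u_j\not\equiv0$. If no component vanishes, then $u$ is a ground state and $\cD=4\CN$.
\end{lemma}

\begin{proof}
Let $\phi_j\ge0$ attain $\Lambda_j(V_j)$. The set $\{W\mid\int W_j\phi_j^2\ge1\text{ for all }j\}$ contains $V$ and is contained in $\cA$. So $V$ minimizes $\cJ$ under $k$ independent affine inequalities. This gives multipliers $t_j\ge0$ with $(\Theta^{-1}V)_j=t_j\phi_j^2$ and $t_j(\Lambda_j(V_j)-1)=0$. Put $u_j=\sqrt{t_j}\phi_j$. Then $V=\Theta u^2$ and $-\Delta u_j+\lambda_ju_j=V_ju_j$. The rest follows from elliptic regularity, the strong maximum principle and \eqref{dual}.
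\end{proof}

\subsection{The threshold}
In the rest of this section $k=3$, \eqref{H3} holds and $\det\Theta\ne0$. We abbreviate $\alpha=\beta_{1,2}$ and $\beta=\beta_{1,3}$.

\begin{proposition}\label{alg}
If $m_2>0$, then $\Theta$ is positive definite, and the $(1,2)$ and $(1,3)$ entries of $\Theta^{-1}$ are negative. Condition \eqref{R} is equivalent to $h(b)\le1$. If it holds, then $L$ is irreducible and $\dim\ker L\le2$.
\end{proposition}

\begin{proof}
The off-diagonal cofactors of $\Theta$ are
\[
C_{1,2}=-(\mu_3\alpha+\beta b),\qquad C_{1,3}=-(\mu_2\beta+\alpha b),\qquad C_{2,3}=\alpha\beta+\mu_1b .
\]
Let $\widetilde m=(\det\Theta)m$. By \eqref{H3},
\[
\widetilde m_2=\mu_3(\mu_1-\alpha)-\beta(\beta-\alpha)+(\mu_1-\beta)b>0,
\]
and likewise $\widetilde m_3>0$. So $m_2>0$ implies $\det\Theta>0$. The other leading minors are positive, and the first assertion follows.

Expanding both sides, one finds
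\begin{equation}\label{expand}
\alpha\beta\widetilde m_1-b(\alpha\widetilde m_2+\beta\widetilde m_3)=C_{1,2}C_{1,3}\,(1-h(b)).
\end{equation}
If $h(b)\le1$, this gives $\widetilde m_1>0$. Then $\det\Theta=\mu_1\widetilde m_1+\alpha\widetilde m_2+\beta\widetilde m_3>0$, so all $m_j$ are positive. Conversely, suppose that all $m_j$ are positive. In the variables $x=a_2-a_1$ and $y=a_3-a_1$,
\[
\langle La,a\rangle=\alpha m_1m_2x^2+\beta m_1m_3y^2-bm_2m_3(x-y)^2 .
\]
This form is positive at $x=y=1$, and its determinant is
\[
m_1m_2m_3\big(\alpha\beta m_1-b(\alpha m_2+\beta m_3)\big).
\]
By \eqref{expand} it is therefore nonnegative exactly when $h(b)\le1$.

Finally, $L\one_I=0$ for a nonempty proper $I$ would force a column of $L$ to vanish. This is impossible, because all off-diagonal entries of $L$ are nonzero.
\end{proof}

\subsection{Existence of ground states}

\begin{proposition}\label{ex3}
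If all $m_j$ are positive and \eqref{bind} holds, then \eqref{sys} has a ground state.
\end{proposition}

\begin{proof}
By Proposition~\ref{alg}, $\Theta$ is positive definite. Let $V_l$ be a minimizing sequence for $\cD$, and let $y_{l,j}$ be the points given by Lemma~\ref{cpt} for its $j$-th component. Along a subsequence, we split $\{1,2,3\}$ into groups so that $y_{l,i}-y_{l,j}$ converges within a group and diverges between groups. For each group $I$ fix $i\in I$, and let $V^I$ be a weak limit of $V_l(\cdot+y_{l,i})$. Then $\Lambda(V_j^I)\ge1$ for $j\in I$. Lower semicontinuity on large disjoint balls gives $\cD\ge\sum_I\cJ(V^I)$.

For $j\in I$ let $\phi_j$ be a multiple of a maximizer for $\Lambda(V_j^I)$ with $\|\phi_j\|_4=\|w\|_4$. By \eqref{sob}, $\int V_j^I\phi_j^2\ge\|f\|_2^2$. We use the inequality $\langle\Theta^{-1}V,V\rangle\ge2\langle V,\varrho\rangle-\langle\Theta\varrho,\varrho\rangle$, with $\varrho_j=t_j\phi_j^2$, $t_j\ge0$, for $j\in I$ and $\varrho_j=0$ otherwise. It gives
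\[
\cJ(V^I)\ge\|f\|_2^2\Big(2\sum_{j\in I}t_j-\sum_{i,j\in I}\max\{\beta_{i,j},0\}t_it_j\Big).
\]
If $I$ is a singleton or $\{2,3\}$, take $t_j=\mu_j^{-1}$; the bracket is then $\sum_{j\in I}\mu_j^{-1}$. If $I=\{1,j\}$, let $(t_1,t_j)$ be the positive solution of $\mu_1t_1+\beta_{1,j}t_j=\beta_{1,j}t_1+\mu_jt_j=1$. The bracket is then $t_1+t_j=s_j$, and $s_j<\mu_1^{-1}+\mu_j^{-1}$. So if there were several groups, we would have
\[
\cD\ge\|f\|_2^2\min\{s_2+\mu_3^{-1},s_3+\mu_2^{-1}\}.
\]
This contradicts \eqref{bind}, since $\cD\le\cJ(f\one)=\|f\|_2^2\sum_jm_j$. Hence there is one group, and $\cD$ is attained by some $V$.

Write $V=\Theta u^2$ as in Lemma~\ref{kkt}, and suppose that $u_2\equiv0$. If also $u_1\equiv0$, then $V_2\le0$. Otherwise $V_2\le(\alpha/\mu_1)V_1$ and $\Lambda(V_1)=1$. In both cases $\Lambda(V_2)<1$, which is impossible. So $u_2>0$, and likewise $u_3>0$. Suppose now that $u_1\equiv0$, and let $A=\Theta^{-1}$. Then $A_{1,1}V_1=|A_{1,2}|V_2+|A_{1,3}|V_3$, and therefore
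\[
A_{1,1}\Lambda(V_1)\le|A_{1,2}|+|A_{1,3}|=A_{1,1}-m_1<A_{1,1}.
\]
This is again impossible. Thus $u$ is a ground state.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{three}:}\quad Parts $(1)$ and $(2)$ follow from Proposition~\ref{alg} and Theorem~\ref{main}. Theorem~\ref{near}, applied at $b=b_*$, gives existence and $\dim\Pi(u)\le1$ for $b$ near $b_*$. By $(2)$, $\dim\Pi(u)\neq0$ for $b>b_*$. This proves $(3)$. Part $(4)$ is Proposition~\ref{ex3}.\hfill$\Box$

\section{$k$-coupled system}

\subsection{Rigidity of radial solutions}
Let $u$ and $F$ be as in Theorem~\ref{rigid}. Put $n=N-1$ and $\gamma=(p-1)/2$, so that
\begin{equation}\label{ode}
u''+\frac nru'-u+\nabla F(u)=0,\qquad u'(0)=0 .
\end{equation}
For $\phi:(0,\infty)\to\R^k$ let
\begin{gather*}
\cL\phi=-\phi''-\frac nr\phi'+\Big(1+\frac n{r^2}\Big)\phi-D^2F(u)\phi,\\
q(\phi)=\int_0^\infty\Big(|\phi'|^2+\Big(1+\frac n{r^2}\Big)|\phi|^2-\langle D^2F(u)\phi,\phi\rangle\Big)r^n\,dr .
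\end{gather*}
Call $\phi$ admissible if it is locally Lipschitz on $[0,\infty)$, $\phi(0)=0$, and $\phi,\phi'$ decay exponentially. By \eqref{stab}, $q(\phi)\ge0$ for all admissible $\phi$. Differentiating \eqref{ode} gives $\cL u'=0$.

Where $u\ne0$ we write
\[
u=\rho\theta,\quad\rho=|u|,\quad z=-\frac{\rho'}\rho,\quad\kappa=|\theta'|^2,\quad\sigma=z'+\gamma z^2+(\gamma+2)\kappa .
\]
Then
\begin{equation}\label{prod}
u\cdot u'=-\rho^2z,\qquad|u'|^2=\rho^2(z^2+\kappa),\qquad u\cdot u''=\rho^2(z^2-z'-\kappa).
\end{equation}
Our goal is to show that $\kappa\equiv0$. The following estimates are proved in the appendix.

\begin{lemma}\label{asym}
As $r\to\infty$, $r^{n/2}e^r\rho$ has a positive limit, $z\to1$, $z'=O(1)$, and $|\theta'|+|\theta''|=O(\rho^{2\gamma})$.
\end{lemma}

The next lemma is the heart of the proof. In \eqref{id1} the coefficients $X$ and $Y$ involve neither $u$ nor $F$.

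\begin{lemma}\label{ident}
On an interval where $u\ne0$, let $\chi\in C^2$ and $\alpha$ be scalar functions with $\alpha'=\gamma\chi$. Put $\phi=\alpha u'+\chi u$ and
\[
X=(\gamma+2)\chi'-\frac{\gamma n}r\chi,\qquad Y=\chi''+\frac nr\chi'-\frac n{r^2}\chi+2\gamma\chi .
\]
Then
\begin{gather}
\cL\phi=-Xu'-Yu,\label{id1}\\
\big(r^n\rho^2(\sigma\chi-z\chi')\big)'=-r^nu'\cdot\cL\phi=r^n\rho^2\big(X(z^2+\kappa)-Yz\big).\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
By homogeneity $D^2F(u)u=p\nabla F(u)$. So \eqref{ode} gives
\[
\cL u=\frac n{r^2}u-2\gamma\nabla F(u)=\frac n{r^2}u+2\gamma\Big(u''+\frac nru'-u\Big).
\]
Also
\begin{align*}
\cL(\chi u)&=\chi\cL u-\Big(\chi''+\frac nr\chi'\Big)u-2\chi'u',\\
\cL(\alpha u')&=-\gamma\Big(\chi'+\frac nr\chi\Big)u'-2\gamma\chi u''.
\end{align*}
The terms with $u''$ cancel in the sum, and \eqref{id1} follows.

Since $\cL u'=0$ and $D^2F$ is symmetric, $\big(r^n(\phi'\cdot u'-\phi\cdot u'')\big)'=-r^nu'\cdot\cL\phi$. By \eqref{prod},
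\[
\phi'\cdot u'-\phi\cdot u''=(\gamma+1)\chi|u'|^2+\chi'\,u\cdot u'-\chi\,u\cdot u''=\rho^2(\sigma\chi-z\chi').
\]
Together with \eqref{id1} and \eqref{prod}, this proves \eqref{id2}.
\end{proof}

Let $(r_0,\infty)$, with $r_0\ge0$, be the largest half-line on which $\rho>0$ and $z>0$. It exists by Lemma~\ref{asym}. As $\rho$ decreases there, $\rho(r_0)>0$. By maximality, or by $u'(0)=0$ when $r_0=0$, we have $z(r_0)=0$. Hence $z'(r_0)\ge0$. Put
\[
\nu=\frac{\gamma n}{\gamma+2},\qquad T=\sigma-\frac{\nu z}r .
\]
The assumption $(N-2)p<N+2$ means that $\nu<1$.

\begin{lemma}\label{Tpos}
$T>0$ on $(r_0,\infty)$.
\end{lemma}

\begin{proof}
Take $\chi=r^\nu$ in Lemma~\ref{ident}. Then $X=0$, and \eqref{id2} becomes
\begin{equation}\label{poh}
K'=r^{n+\nu}\rho^2z\Big(\frac{(n+\nu)(1-\nu)}{r^2}-2\gamma\Big),\qquad K:=r^{n+\nu}\rho^2T .
\end{equation}
So on $(r_0,\infty)$ the function $K$ is either strictly decreasing, or first strictly increasing and then strictly decreasing. By Lemma~\ref{asym}, $K\to0$ at infinity. If $r_0>0$, then $T(r_0)=z'(r_0)+(\gamma+2)\kappa(r_0)\ge0$. If $r_0=0$, then $T(0+)=(1-\nu)z'(0)\ge0$. In both cases $K(r_0+)\ge0$, and so $K>0$ on $(r_0,\infty)$.
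\end{proof}

\noindent{\bf Proof of Theorem~\ref{rigid}:}\quad On $(r_0,\infty)$ define
\begin{equation}\label{test}
\begin{gathered}
\zeta=\rho^{-\gamma}\exp\Big(-(\gamma+2)\int_r^\infty\frac\kappa z\Big),\qquad\chi=z\zeta,\\
\alpha=\zeta+(\gamma+2)\int_r^\infty\frac{\kappa\zeta}z,\qquad\phi=\alpha u'+\chi u .
\end{gathered}
\end{equation}
The integrals converge by Lemma~\ref{asym}. We have $\zeta'=(\gamma z+(\gamma+2)\kappa/z)\zeta$, and hence
\[
\alpha'=\gamma\chi,\qquad\chi'=\sigma\zeta,\qquad\sigma\chi-z\chi'=0,\qquad X=(\gamma+2)T\zeta .
\]
Thus \eqref{id2} shows that $u'\cdot\cL\phi=0$ and $Y=X(z+\kappa/z)$. By \eqref{id1} and \eqref{prod},
\begin{equation}\label{neg}
\phi\cdot\cL\phi=\chi\,u\cdot\cL\phi=\chi\rho^2(Xz-Y)=-(\gamma+2)\rho^2\kappa T\zeta^2 .
\end{equation}

We now extend $\phi$ to an admissible function. Since $\zeta$ is positive and increasing, it has a finite limit at $r_0$. So $\chi(r_0+)=0$, and $\chi'$ and $\alpha$ have finite limits at $r_0$. If $r_0>0$, we set $\phi=\alpha(r_0+)u'$ on $[0,r_0]$, where then $\cL\phi=0$. In either case $\phi$ is locally Lipschitz on $[0,\infty)$ and $\phi(0)=0$. For large $r$,
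\[
\phi=\rho\big(\alpha\theta'-(\alpha-\zeta)z\theta\big).
\]
By Lemma~\ref{asym}, $\alpha$ and $\alpha'$ are $O(\rho^{-\gamma})$, while $\alpha-\zeta$ and its derivative are $O(\rho^{3\gamma})$. Hence $|\phi|+|\phi'|=O(\rho^{1+\gamma})$, and $\phi$ is admissible.

Integrate by parts on $(0,r_0)$ and on $(r_0,\infty)$. The boundary terms at $0$ and $\infty$ vanish. If $r_0>0$, the jump of $\phi'$ at $r_0$ is $\chi'(r_0+)u(r_0)$. It is orthogonal to $\phi(r_0)=\alpha(r_0+)u'(r_0)$, because $z(r_0)=0$. So \eqref{neg} gives
\[
0\le q(\phi)=-(\gamma+2)\int_{r_0}^\infty\rho^2\kappa T\zeta^2r^n\,dr .
\]
By Lemma~\ref{Tpos}, $\kappa\equiv0$ on $(r_0,\infty)$. That is, $\theta$ equals a constant vector $\theta_0$ there.

Suppose that $r_0>0$. Then $u'(r_0)=0$. The function $\psi$ equal to $0$ on $[0,r_0]$ and to $u'$ on $(r_0,\infty)$ is admissible, and $q(\psi)=0$. So $\psi$ minimizes $q$ and solves $\cL\psi=0$ on $(0,\infty)$. As it vanishes on an interval, $\psi\equiv0$, which is absurd. Hence $r_0=0$ and $u=\rho\theta_0$ with $\rho>0$.

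By \eqref{ode}, $\nabla F(\theta_0)=t\theta_0$ and $-\Delta\rho+\rho=t\rho^p$ for some $t\in\R$. Testing with $\rho$ shows that $t>0$. The conclusion follows from the uniqueness of $w_p$ \cite{Kw}.\hfill$\Box$

\subsection{Symmetry groups of ground states}

\begin{lemma}\label{natural}
Let $\det\Theta\ne0$ and let $u$ be a ground state.
\begin{enumerate}
\item[$(i)$] If $v\in\cN$, $\cE(v)=\CN$, and $v=u$ on a nonempty open set $\Omega$, then $v\in C^1(\R^N)$.
\item[$(ii)$] If $u$ is even in $x_1$, then $\cE''(u)[\xi,\xi]\ge0$ for every $\xi$ that is odd in $x_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta\in C_c^\infty(\Omega;\R^k)$, the equations for $u$ give $\cE'(v)\eta=0$ and
\[
\cG_j'(v)\eta=-2\int_{\R^N} u_j^2\sum_i\beta_{i,j}u_i\eta_i .
\]
If $\sum_jc_j\cG_j'(v)$ vanishes on all such $\eta$, then $\sum_j\beta_{i,j}c_ju_j^2=0$ in $\Omega$ for every $i$, and so $c=0$. Thus the $\cG_j'(v)$ are linearly independent, even on $C_c^\infty(\Omega;\R^k)$. The Lagrange multiplier rule therefore applies at $v$, and the multipliers are zero. So $\cE'(v)=0$, and elliptic regularity gives $(i)$.

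Taking $v=u$, we see that $\cN$ is a smooth manifold near $u$. In case $(ii)$ every $\xi$ that is odd in $x_1$ is tangent to it. Since $\cE'(u)=0$, the second derivative of $\cE$ along a curve in $\cN$ with velocity $\xi$ is $\cE''(u)[\xi,\xi]$. It is nonnegative by minimality.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{groups}:}\quad Since $u$ decays exponentially, the measure $u_1^2dx$ has a barycenter. It is fixed by $\Sigma=\Sigma(u)$, and we take it as the origin. Then $\Sigma$ is a closed subgroup of $O(N)$. For $N=1$ there is nothing more to prove, so let $N=2,3$.

{\it Step 1: if $-\mathrm{Id}\in\Sigma$, then $u$ is radial.} Fix a unit vector $e$. Let $v=u$ on $\{x\cdot e\ge0\}$, and extend $v$ to the other half-space by reflection. As $u$ is even, each integral in $\cE(u)$ and $\cG_j(u)$ takes the same value on the two half-spaces. Hence $v\in\cN$ and $\cE(v)=\CN$. By Lemma~\ref{natural}~$(i)$, $v\in C^1$, so $\partial_eu=0$ on $e^\perp$. Since $e$ is arbitrary, $u$ is radial.

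{\it Step 2: if $\Sigma$ contains a rotation other than the identity, then $u$ is independent of the angle $\vartheta$ around its axis.} (For $N=2$ the axis is the origin.) The rotations in $\Sigma$ about this axis form a nontrivial closed subgroup of the circle. So $u$ is $2\pi/l$-periodic in $\vartheta$ for some integer $l\ge2$. Choose the origin of $\vartheta$ arbitrarily. Let $v(\vartheta)=u(-\vartheta)$ in the sector $-2\pi/l\le\vartheta\le0$, and $v=u$ elsewhere. By periodicity $v$ is continuous, belongs to $H^1$, and has the same integrals as $u$. Lemma~\ref{natural}~$(i)$ gives $v\in C^1$, so $\partial_\vartheta u=0$ at $\vartheta=0$. The origin of $\vartheta$ was arbitrary, and the claim follows.

{\it Step 3.} Suppose that $u$ is not radial. If $\Sigma\cap SO(N)$ is trivial, then $\Sigma$ has at most one element besides the identity. This element is an orientation reversing involution. It is not $-\mathrm{Id}$, by Step 1, so it is a reflection in a hyperplane. Thus $\Pi(u)$ is $\R^N$ or a hyperplane.

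Otherwise Step 2 shows that $N=3$ and that $\Sigma$ contains all orthogonal maps fixing some unit vector $e$. Let $g\in\Sigma$. If $ge=-e$, then $-g\in\Sigma$, and so $-\mathrm{Id}\in\Sigma$. If $ge\ne\pm e$, then $\Sigma$ contains all rotations about two different axes, and these generate $SO(3)$. In both cases $u$ would be radial. Hence $ge=e$, and $\Pi(u)=\R e$.\hfill$\Box$

\subsection{Radial ground states}
Let $\lambda=\one$, suppose that all $m_j$ are positive, and put $\widetilde\Theta=M^{1/2}\Theta M^{1/2}$. Then $L=M^{1/2}(\mathrm{Id}-\widetilde\Theta)M^{1/2}$ and
\begin{equation}\label{hess}
\cE''(u^*)[\xi,\xi]=\sum_j\|\xi_j\|^2-\int_{\R^N}w^2\big(|\xi|^2+2\langle\widetilde\Theta\xi,\xi\rangle\big).
\end{equation}
For $\xi=(M^{1/2}a)\,\partial_1w$ with $a\in\R^k$, the equation for $\partial_1w$ turns this into
\begin{equation}\label{dip}
\cE''(u^*)[\xi,\xi]=2\langle La,a\rangle\int_{\R^N}w^2(\partial_1w)^2 .
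\end{equation}

\noindent{\bf Proof of Theorem~\ref{main}:}\quad $(1)$ By Theorem~\ref{groups}, $u$ is radial, say about the origin. By Lemma~\ref{natural}~$(ii)$, it satisfies \eqref{stab} with $F(v)=\frac14\sum_{i,j}\beta_{i,j}v_i^2v_j^2$. Theorem~\ref{rigid} gives $u=wc$ with $c_j>0$ and $\Theta c^2=\one$. Hence $m=c^2$ is positive and $u=u^*$. Now Lemma~\ref{natural}~$(ii)$ and \eqref{dip} give $L\ge0$.

So every eigenvalue $t$ of $\widetilde\Theta$ satisfies $t\le1$ and $t\neq0$. In an eigenbasis, \eqref{hess} is the direct sum of the forms $\|\phi\|^2-(1+2t)\int w^2\phi^2$. By the list of eigenvalues of \eqref{eig}, such a form has index one if $t>0$ and index zero if $t<0$. Since $\Theta$ and $\widetilde\Theta$ have the same inertia, the Morse index is as stated. The same argument shows that, whenever \eqref{R} holds,
\begin{equation}\label{kernel}
\ker\cE''(u^*)=\operatorname{span}\{(M^{1/2}a)\,\partial_ew\mid a\in\ker L,\ e\in\R^N\}.
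\end{equation}

$(2)$ Put $\Gamma=\Theta^{-1}-M$. Since $0<\widetilde\Theta\le\mathrm{Id}$, we have $\Gamma\ge0$. Since $L=M\Theta\Gamma$, we have $\ker\Gamma=\ker L$. For $V\in\cA$, \eqref{keller} gives
\begin{equation}\label{calib}
\cJ(V)=\sum_jm_j\|V_j\|_2^2+\int_{\R^N}\langle\Gamma V,V\rangle\ge\|f\|_2^2\sum_jm_j=4\cE(u^*).
\end{equation}
By \eqref{dual}, $\cD=4\CN=4\cE(u^*)$.

Equality holds in \eqref{calib} exactly when $V=(f_{x_j})_j$ for some points $x_j$ and $\Gamma V\equiv0$. Distinct translates of $f$ are linearly independent, so $\Gamma V\equiv0$ means that $L\one_I=0$ for each set $I=\{j\mid x_j=y\}$. If $u$ is a ground state, then $V=\Theta u^2$ has this form and $u^2=\Theta^{-1}V=MV$. Conversely, for such a $V$ the function $u=(\sqrt{m_j}w(\cdot-x_j))_j$ satisfies $\Theta u^2=V$. So it solves \eqref{sys} and has energy $\CN$.\hfill$\Box$

\subsection{Ground states near the threshold}
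In the next lemma, distances are taken in $L^2(\R^N;\R^k)$ and $|\cdot|$ is the operator norm of a matrix.

\begin{lemma}\label{persist}
Let $\Theta_0$ be positive definite, let $V^*\in L^2(\R^N;\R^k)$, and let $\cO$ be the orbit of $V^*$ under the isometries of $\R^N$. Let $\eta>0$ satisfy
\[
2\eta<\|f\|_2,\qquad2\eta|\Theta_0^{-1}|<\min_j\|(\Theta_0^{-1}V^*)_j\|_2 .
\]
Assume that $\limsup_l\dist(V_l,\cO)\le\eta$ for every minimizing sequence of $\cD$ at the parameters $(\one,\Theta_0)$. Then for all $(\lambda,\Theta)$ near $(\one,\Theta_0)$ ground states exist, and each of them satisfies $\dist(\Theta u^2,\cO)<2\eta$.
\end{lemma}

\begin{proof}
We mark the objects belonging to $(\one,\Theta_0)$ with the index $0$. By assumption there is $\delta>0$ such that $\dist(V,\cO)\le\frac32\eta$ whenever $V\in\cA_0$ and $\cJ_0(V)\le\cD_0+\delta$. If $|\lambda_j-1|\le\varepsilon<1$ for all $j$, then
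\[
(1+\varepsilon)\cA_0\subset\cA,\qquad(1-\varepsilon)^{-1}\cA\subset\cA_0 .
\]
Hence $\cD\to\cD_0$ as $(\lambda,\Theta)\to(\one,\Theta_0)$. Also, for $(\lambda,\Theta)$ close enough to $(\one,\Theta_0)$,
\begin{equation}\label{close}
V\in\cA,\quad\cJ(V)\le\cD+\delta/2\quad\Longrightarrow\quad\dist(V,\cO)<2\eta .
\end{equation}

So $\cD$ has a minimizing sequence with $\|V_l-V^*\|_2\le2\eta$ and $V_l\rightharpoonup V$. Fix $j$. By Lemma~\ref{cpt}, along a subsequence $V_{l,j}(\cdot+y_l)\rightharpoonup W$ with $\Lambda_j(W)\ge1$. By \eqref{keller}, $\|W\|_2\ge(1-\varepsilon)\|f\|_2>2\eta$ if $\varepsilon$ is small. If $y_l$ were unbounded, then $V_j^*(\cdot+y_l)\rightharpoonup0$ along a subsequence, and $\|W\|_2\le2\eta$. Therefore $y_l$ is bounded, and $W$ is a translate of $V_j$. Thus $V\in\cA$, and $V$ attains $\cD$.

By the choice of $\eta$, no component of $\Theta^{-1}V$ vanishes when $\Theta$ is close to $\Theta_0$. Lemma~\ref{kkt} gives a ground state and $\cD=4\CN$. The last assertion follows from \eqref{dual} and \eqref{close}.
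\end{proof}

\noindent{\bf Proof of Theorem~\ref{near}:}\quad Let $m$, $M$, $\Gamma$ and $u^*$ refer to $\Theta_0$, and let $V_l$ be a minimizing sequence at $(\one,\Theta_0)$. By \eqref{calib}, $\|V_{l,j}\|_2\to\|f\|_2$ and $\Gamma V_l\to0$ in $L^2$. By Lemma~\ref{cpt}, along a subsequence $V_{l,j}=f_{x_{l,j}}+o(1)$. We may assume that $x_{l,1}=0$ and that each $x_{l,j}$ converges or tends to infinity. Passing to the weak limit in $\Gamma V_l\to0$ and using linear independence, we get $L_0\one_I=0$ for $I=\{j\mid x_{l,j}\to0\}$. As $L_0$ is irreducible, $I$ contains all indices. So Lemma~\ref{persist} applies with $V^*=f\one$ and every small $\eta$.

Consequently ground states exist near $(\one,\Theta_0)$. After translations they satisfy $u^2\to mf$ in $L^2$ as $(\lambda,\Theta)\to(\one,\Theta_0)$. Since $|u_j-u_j^*|^2\le|u_j^2-m_jf|$, they converge to $u^*$ in $L^4$. By the equations, they converge in $H^1$.

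Choose the translate of $u$ that is closest to $u^*$ in $H^1$. Then $u-u^*$ is orthogonal to every $\partial_eu^*$. Let $\one,a^1,\dots,a^d$ be a basis of $\ker L_0$ that is orthogonal for $\langle M\cdot,\cdot\rangle$. By \eqref{kernel}, the $H^1$-orthogonal projection of $u-u^*$ onto the kernel of the Hessian at $(\one,\Theta_0,u^*)$ is
\[
\sum_{i=1}^d(M^{1/2}a^i)\,\partial_{e_i}w\qquad\text{for some }e_1,\dots,e_d\in\R^N .
\]
This Hessian is a self-adjoint Fredholm operator. By the implicit function theorem, for parameters near $(\one,\Theta_0)$, a critical point near $u^*$ is determined by this projection. If $g\in O(N)$ fixes $e_1,\dots,e_d$, then $u\circ g$ is a critical point with the same projection and the same distance from $u^*$. Hence $u\circ g=u$. So $\Pi(u)$ lies in the span of $e_1,\dots,e_d$, and $\dim\Pi(u)\le d$.\hfill$\Box$

\subsection{Ground states with prescribed shape}
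For $x=(x_1,\dots,x_k)\in(\R^N)^k$ with $x_k=0$, write $\mathbf f_x=(f_{x_j})_j$ and $Z(x)=(x_i\cdot x_j)_{i,j<k}$. On symmetric matrices we use the inner product
\[
[Z,Z']=2\tr(ZZ')+\tr Z\,\tr Z' .
\]
Let $p=(p_1,\dots,p_k)$ be as in Theorem~\ref{shape}. Put $Z_0=Z(p)$ and $P=2Z_0+(\tr Z_0)\mathrm{Id}$, so that $\tr(PZ)=[Z_0,Z]$. Let $d\omega=(2\pi)^{-N}|\widehat f(\xi)|^2d\xi$. This is a radial measure with finite moments of all orders. Set $c_1=\int\xi_1^2\,d\omega$ and $c_2=\frac1{12}\int\xi_1^4\,d\omega$. For $s>0$ define a symmetric $k\times k$ matrix $H_s$ by
\[
\langle H_sv,v\rangle=\Big(\sum_{j<k}(v_j-v_k)\Big)^2-\frac{2c_2s^2}{c_1}\sum_{i,j<k}P_{i,j}(v_i-v_k)(v_j-v_k),
\]
and let $\Phi_s(x)=\int_{\R^N}\langle H_s\mathbf f_x,\mathbf f_x\rangle$.

\begin{lemma}\label{finite}
If $x_k=0$ and $\Phi_s(x)\le\Phi_s(sp)+s^6$, then the distance from $x/s$ to the $O(N)$-orbit of $p$ tends to zero as $s\to0$, uniformly in $x$.
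\end{lemma}

\begin{proof}
Put $g_j=f_{x_j}-f$, $Z=Z(x)$ and $t=\tr Z=\sum_j|x_j|^2$. By Plancherel's theorem,
\[
\Big\|\sum_jg_j\Big\|_2^2=\int\Big(\sum_j(1-\cos(x_j\cdot\xi))\Big)^2d\omega+\int\Big(\sum_j\sin(x_j\cdot\xi)\Big)^2d\omega .
\]
As $\omega$ is radial, $\int(x\cdot\xi)^2(y\cdot\xi)^2d\omega=4c_2\big(2(x\cdot y)^2+|x|^2|y|^2\big)$. By Taylor's formula, the first integral is therefore $c_2[Z,Z]+O(t^3)$. The second is nonnegative, and it is $O(t^3)$ if $\sum_jx_j=0$. In the same way $\int g_ig_j=c_1x_i\cdot x_j+O(t^2)$. Hence
\begin{gather}
\Phi_s(x)\ge c_2\big([Z,Z]-2s^2[Z_0,Z]\big)-C(t^3+s^2t^2),\label{low}\\
\Phi_s(sp)\le-c_2s^4[Z_0,Z_0]+Cs^6 .\label{up}
\end{gather}

Let $x$ be as in the statement, with $s$ small. Then $\Phi_s(x)<0$ by \eqref{up}, and so $\|\sum_jg_j\|_2\le Cs$. Therefore $\sum_j\|g_j\|_2^2=-2\int f\sum_jg_j\le Cs$, and $t\le Cs$ by \eqref{transl}. Since $[Z,Z]\ge t^2$ and $[Z_0,Z]\le Ct$, \eqref{low} improves this to $t\le Cs^2$. Now \eqref{low} and \eqref{up} give
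\[
[Z-s^2Z_0,Z-s^2Z_0]\le Cs^6 .
\]
Thus $Z(x/s)\to Z_0$. A Gram matrix determines its vectors up to $O(N)$, and the lemma follows by compactness.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{shape}:}\quad Let $V^*=\mathbf f_{sp}$, let $\cO$ be its orbit, and let $\eta=\delta s/8$. By Lemma~\ref{finite} and \eqref{transl}, we can fix $s$ so small that $4\eta<\|f\|_2$ and
\begin{equation}\label{sub}
x_k=0,\quad\Phi_s(x)\le\Phi_s(sp)+s^6\quad\Longrightarrow\quad\dist(\mathbf f_x,\cO)\le\eta/2 .
\end{equation}
We may also assume that the entries of $H=H_s$ satisfy $H_{i,j}>0>H_{j,k}$ for $i<j<k$, since this is true at $s=0$. For small $\varepsilon>0$ the matrix
\[
\Theta_\varepsilon=(\mathrm{Id}+\varepsilon H)^{-1}=\mathrm{Id}-\varepsilon H+O(\varepsilon^2)
\]
then satisfies $(1)$.

We claim that for small $\varepsilon$ every minimizing sequence at $(\one,\Theta_\varepsilon)$ satisfies $\limsup_l\dist(V_l,\cO)\le\eta$. If not, there are $\varepsilon_l\to0$ and $V_l\in\cA$ with $\dist(V_l,\cO)>\eta$ whose value at $(\one,\Theta_{\varepsilon_l})$ is within $\varepsilon_l^2$ of the infimum. Comparison with $V^*\in\cA$ gives
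\[
\sum_j\big(\|V_{l,j}\|_2^2-\|f\|_2^2\big)+\varepsilon_l\int_{\R^N}\langle HV_l,V_l\rangle\le\varepsilon_l\Phi_s(sp)+\varepsilon_l^2 .
\]
The terms of the first sum are nonnegative by \eqref{keller}. So $V_l$ is bounded, $\|V_{l,j}\|_2\to\|f\|_2$, and $\int\langle HV_l,V_l\rangle\le\Phi_s(sp)+\varepsilon_l$. By Lemma~\ref{cpt}, along a subsequence and after a translation, $V_l=\mathbf f_{x_l}+o(1)$ with $x_{l,k}=0$. Then $\Phi_s(x_l)\le\Phi_s(sp)+o(1)$, and \eqref{sub} contradicts $\dist(V_l,\cO)>\eta$. The claim is proved.

For small $\varepsilon$, Lemma~\ref{persist} now applies with $\Theta_0=\Theta_\varepsilon$. Near $(\one,\Theta_\varepsilon)$ ground states exist, and after an isometry each of them satisfies
\[
\|u^2-V^*\|_2\le2\eta|\Theta^{-1}|+|\Theta^{-1}-\mathrm{Id}|\,\|V^*\|_2\le8\eta=\delta s,
\]
provided $\varepsilon$ and the neighborhood are small enough. This is $(2)$.

Finally, suppose that the $p_j$ span $\R^N$ and that $\Sigma(u)$ is not trivial. By Theorem~\ref{groups}, $\Sigma(u)$ contains the reflection $g$ in some affine hyperplane. Then $\|f_{sp_j}-f_{g(sp_j)}\|_2\le2\delta s$. For small $\delta$, \eqref{transl} gives $|sp_j-g(sp_j)|\le C\delta s$. So all the $p_j$, including $p_k=0$, lie within $C\delta$ of one affine hyperplane. This is impossible if $\delta$ is small.\hfill$\Box$

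\section{Appendix: Proof of Lemma~\ref{asym}}

\begin{proof}
By homogeneity, $|\nabla F(v)|\le C|v|^p$ and $|D^2F(v)|\le C|v|^{p-1}$. Hence $\Delta(\rho^2)\ge\rho^2$ for large $r$, and the maximum principle gives $\rho^2\le Ce^{-r}$. The function $y=r^{n/2}u$ solves the linear system
\[
y''=(\mathrm{Id}+R(r))y,\qquad R=\frac{n(n-2)}{4r^2}\mathrm{Id}-\frac1pD^2F(u),
\]
and $R$ is integrable at infinity. By Levinson's theorem \cite[Theorem 1.3.1]{Ea}, this system has a basis of solutions with $(y,y')=e^{\pm r}(v+o(1),\pm v+o(1))$, where $v$ runs through a basis of $\R^k$. Our solution is nonzero and tends to zero. So $(y,y')=e^{-r}(v+o(1),-v+o(1))$ for some $v\ne0$. This gives the assertions on $\rho$ and $z$.

Next, \eqref{ode} gives $(r^nu\wedge u')'=-r^nu\wedge\nabla F(u)$, and $|u\wedge u'|=\rho^2|\theta'|$. Therefore
\[
r^n\rho^2|\theta'|\le C\int_r^\infty t^n\rho(t)^{p+1}dt\le Cr^n\rho^{p+1},
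\]
that is, $|\theta'|\le C\rho^{2\gamma}$. Finally, \eqref{ode} can be written as
\[
\theta''+\Big(\frac nr-2z\Big)\theta'+\Big(z^2-z'-\frac nrz-1\Big)\theta=-\rho^{2\gamma}\nabla F(\theta).
\]
We have $\theta\cdot\theta''=-\kappa$. So the component along $\theta$ shows that $z'$ is bounded, and the component orthogonal to $\theta$ shows that $|\theta''|\le C\rho^{2\gamma}$.
\end{proof}

\end{document}
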